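\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\te}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Equivariant modules without pure filtrations]
{Equivariant artinian modules without pure filtrations}
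\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sam and Weyman conjectured that the minimal free resolution of a
$GL(n)$-equivariant artinian module, tensored with a suitable representation,
is filtered by the pure resolutions of Eisenbud, Fl{\o}ystad and Weyman.
We disprove this for every $n\ge 2$, and we determine the types for which it
holds for all pure resolutions. In two variables we show that it remains false
when arbitrary pure resolutions are allowed as quotients.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{SW}, S.~Sam and J.~Weyman proposed that for equivariant modules the
decomposition of a Betti diagram into pure diagrams \cite{BS,ES} should come
from a filtration of the resolution. Let $V$ be a complex vector space of
dimension $n$ and let $S=\Sym V$. For integers $d: d_0<\cdots<d_n$ let $E(d)$ be
the $GL(V)$-equivariant pure resolution of type $d$ of an artinian module
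constructed in \cite{EFW} and \cite{Ol}. The strong form of their conjecture
\cite[Introduction and Problem 4.4]{SW} reads as follows.

\begin{conj}
Let $F$ be the minimal free resolution of an equivariant graded artinian
$S$-module. There are nonzero representations $W,W_1,\ldots,W_r$ and degree
sequences $d^1,\ldots,d^r$ such that $W\te F$ has a filtration by subcomplexes
with quotients $W_i\te E(d^i)$.
\end{conj}

Without equivariance the statement fails for $\CC[x,y]/(x,y^2)$. As Sam and
Weyman observed, one of the required pure modules is not killed by $x$; see
\cite[Section 2]{ErS}. No such obstruction exists for an equivariant artinian
module, whose annihilator is a power of the maximal ideal $\mm$. Filtrations
have been constructed under restrictive numerical hypotheses by Eisenbud, Erman
and Schreyer \cite{EES}, and Erman and Sam \cite{ErS} single out the lifting
problem as a central one in the theory. The partial results of \cite{SW} concern
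the weak form of the conjecture, which asks only for an equality of characters.
That form is not our subject. We know of no earlier result deciding the strong
form.

Our starting point is the work of Boij and Fl{\o}ystad \cite{BF} on bigraded
modules. They record a Betti diagram as a tuple of Laurent polynomials. By the
multigraded Herzog--K\"uhl equations, the tuple of a pure resolution is $p$ times
the tuple of $E(d)$ for a single function $p$, which we call the
\emph{multiplier}. Their extremal rays show that actual modules can have
multipliers with negative coefficients. We carry this phenomenon over to
equivariant modules.

\begin{example}\label{ExIntro}
Let $n=2$, $d_1-d_0=2$ and $d_2-d_1=3$. The first term of $E(d)$ has character
$t^2+tu+u^2$. The bigraded resolution of this type from \cite[Remark 3.2]{BS}
begins with $t^4+t^2u^2+u^4$, so its multiplier is $t^2-tu+u^2$. Add $(6,0)$ to
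each of its bidegrees and read the results as partitions. We shall see that they
are the highest weights of the generators of an equivariant pure resolution
\[
\underset{\begin{smallmatrix}(10,0)\\(8,2)\\(6,4)\end{smallmatrix}}{S^{21}}
\leftarrow
\underset{\begin{smallmatrix}(12,0)\\(10,2)\\(9,3)\\(8,4)\\(6,6)\end{smallmatrix}}{S^{35}}
\leftarrow
\underset{\begin{smallmatrix}(12,3)\\(9,6)\end{smallmatrix}}{S^{14}}.
\]
In terms of Schur polynomials its multiplier is $s_{8,0}-s_{7,1}+s_{6,2}$.
Tensoring with $V$ turns this into a character, so characters alone do not forbid
a filtration of $W\te F$. But a Jordan--H\"older argument shows that such a
filtration can exist only if the multiplier of $F$ itself is a character.
\end{example}

Put $e_i=d_i-d_{i-1}$. Our first result settles the conjecture and says exactly
where it fails among pure resolutions.

\begin{theoremA}
Let $n\ge2$. The conjecture holds for all equivariant pure resolutions of type
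$d$ if and only if $e_2=\cdots=e_n=1$ or $e_1=\cdots=e_{n-1}=1$.
\end{theoremA}

The two exceptions are the types of $S/\mm^e$ and of its dual. One may try to
repair the conjecture by allowing any pure resolutions as quotients, which
disposes of the counterexamples in Theorem A. Our second result rules this out.
Following \cite{EES}, call a graded submodule $U\subseteq Y$ \emph{clean} if the
graded Betti numbers of $Y$ are the sums of those of $U$ and $Y/U$.

\begin{theoremB}
Let $n=2$. There is an equivariant artinian module $M$, with a resolution $F$
which is not pure, such that for every finite-dimensional vector space $N$ the
only clean submodules of $M\te N$ are the $M\te N'$ with $N'\subseteq N$. In
particular no nonzero $W\te F$ has a filtration whose quotients are pure
resolutions, equivariant or not.
\end{theoremB}

These are Theorems \ref{ThmA} and \ref{ThmB} below. The explicit examples, which
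cover every $n\ge2$, are defined over $\mathbb Q$. A filtration is defined over a
finitely generated field, and such a field of characteristic zero embeds in
$\CC$. So the conjecture is false over every field of characteristic zero.

Section 1 collects what we need on Pieri maps, on $E(d)$ and on Kronecker
modules. In Section 2 we find the condition which the conjecture imposes on the
multiplier, pass from multigraded to equivariant resolutions, and prove Theorem
A. Section 3 proves Theorem B by a spectral estimate. Section 4 gives an explicit
example for all $n$ and states what remains open in three or more variables.

\section{Preliminaries}

Let $G=GL(V)$. Representations are rational and finite-dimensional, and
$S$-modules are graded. For a dominant weight $\la$ we write $S_\la$ for the
irreducible representation and $s_\la$ for its character. We call a resolution
$F$ \emph{filtrable} if it satisfies the conclusion of the conjecture, without
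requiring the subcomplexes to be $G$-stable. Shifts of the grading are immaterial
and are often suppressed.

\subsection{Pieri maps}

Write $\nu\succ\mu$ if $\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots$. By Pieri's rule,
$S\te S_\mu$ is the direct sum of the $S_\nu$ with $\nu\succ\mu$, each occurring
once. So for $\nu\succ\mu$ there is a nonzero equivariant $S$-linear map
$S\te S_\nu\to S\te S_\mu$, unique up to a scalar. We use the following result of
Olver \cite{Ol}; see \cite[Section 2.1]{SW}.

\begin{lemma}\label{LemOlver}
If $\nu\succ\mu$, $\mu\succ\la$ and $\nu\succ\la$, the composite of nonzero
equivariant maps $S\te S_\nu\to S\te S_\mu\to S\te S_\la$ is nonzero.
\end{lemma}

\subsection{The equivariant pure resolution}

Given $d$, let $\al$ be the partition with $\al_i=\sum_{j>i}(e_j-1)$. By
\cite[Theorem 3.2]{EFW}, the term $E(d)_i$ is generated by the representation of
highest weight $\al+(e_1,\ldots,e_i,0,\ldots,0)$. The module $M(d)$ which $E(d)$
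resolves is the quotient of $S\te S_\al$ consisting of the $S_\nu$ with
$\nu_1<\al_1+e_1$.

Let $F$ be a $\ZZ^n$-graded resolution of an artinian module which is pure of
type $d$ for the total degree. Its Betti polynomials are
$B_i=\sum_a\beta_{i,a}t^a$, and its \emph{multiplier} is $p=B_0/s_\al$. By
\cite{Fl}, every $B_i$ is $p$ times the corresponding polynomial of $E(d)$. An
equivariant resolution is $\ZZ^n$-graded by its weights, and then the $B_i$ are
characters.

We also need a second description of $M(d)$. Let $L_\gamma$ be the irreducible
representation of $GL(V\oplus\CC)$ of highest weight
$\gamma=(\gamma_1,\ldots,\gamma_{n+1})$. The abelian Lie algebra
$V=\Hom(\CC,V)$ acts on it. So $L_\gamma$ is an equivariant $S$-module, graded by
the weights of the scalars in $G$. By the branching rule it is the sum of the
$S_\nu$ with $\gamma\succ\nu$, and by irreducibility it is generated by its
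lowest piece $S_{(\gamma_2,\ldots,\gamma_{n+1})}$. Comparing with the above, it
is $M(d)$ tensored with a power of the determinant, where
$e_i=\gamma_i-\gamma_{i+1}+1$. Hence
\begin{equation}\label{EqTor}
\Tor_i^S(L_\gamma,\CC)=S_{\gamma[i]},\qquad
\gamma[i]=(\gamma_1+1,\ldots,\gamma_i+1,\gamma_{i+2},\ldots,\gamma_{n+1}).
\end{equation}
This is a case of Kostant's theorem \cite{Ko}.

\begin{lemma}\label{LemExt}
Let $L=L_\gamma$. The degree zero part of $\Ext^i_S(L,L)$ is dual to the sum of
the $S_{\mu[i]}$, taken over the irreducible summands $L_\mu$ of $\End_\CC(L)$
with $\mu_{i+1}=i$. In particular the degree zero endomorphisms of $M(d)$ are
scalars.
\end{lemma}

\begin{proof}
The modules $\Ext^i_S(L,L)$ are the cohomology of the Koszul complex
$\Hom(\wedge^\bullet V,\End_\CC L)$, where $V$ acts on $\End_\CC L$ by
commutators. Since $\End_\CC L$ is self-dual, $\Ext^i_S(L,L)$ is dual to
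$\Tor_i^S(\End_\CC L,\CC)$. Now use \eqref{EqTor}. The entries of each $\mu$ add
up to zero, so $S_{\mu[i]}$ has degree $i-\mu_{i+1}$. For $i=0$ the condition
$\mu_1=0$ forces $\mu=0$, and the trivial representation occurs once.
\end{proof}

\subsection{Kronecker modules}

Fix a vector space $A$. A \emph{Kronecker module} $K$ is a linear map
$K_1\to A\te K_0$. After choosing a basis of $A$ it is a list of linear maps
$f_j:K_1\to K_0$. A submodule is a pair of subspaces preserved by these maps. The
\emph{slope} of $K\ne0$ is $\dim K_1/\dim K_0$. We say that $K$ is
\emph{semistable} if no nonzero submodule has larger slope, and \emph{stable} if
every proper nonzero submodule has smaller slope. The following facts are
standard. For the last two see \cite{Ki}, in particular Section 6 there.

\begin{itemize}
\item[(K1)] Among the submodules of maximal slope there is one containing all the
others.
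\item[(K2)] The semistable modules of a given slope, together with $0$, form an
abelian category of finite length, closed under extensions and direct summands.
Its simple objects are the stable modules.
\item[(K3)] If $K$ is stable and $K_0,K_1\ne0$, there are Hermitian inner
products on $K_0$ and $K_1$ such that $\sum f_j^*f_j=1$ and $\sum f_jf_j^*$ is a
scalar.
\end{itemize}

The first differential of a pure resolution $F$ of type $d$ is a Kronecker module
\[ K(F):\ (F_1)_{d_1}\to \Sym^{e_1}V\te (F_0)_{d_0}. \]
It determines the module resolved by $F$. If $F$ is equivariant, then $G$
permutes the submodules of $K(F)$ and preserves their slopes.

\begin{lemma}\label{LemStable}
The Kronecker module $K(d)=K(E(d))$ is stable.
\end{lemma}

\begin{proof}
Both spaces of $K(d)$ are irreducible, so its only $G$-stable submodule of
positive slope is $K(d)$ itself. Applied to the submodule in (K1), this shows
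that $K(d)$ is semistable. Applied to its socle in the category (K2), it shows
that $K(d)$ is a direct sum of stable modules. An endomorphism of $K(d)$ is the
same as a degree zero endomorphism of $M(d)$. By Lemma \ref{LemExt} there is
therefore only one summand.
\end{proof}

\section{The multiplier of a pure resolution}

In this section we first show that filtrability is a strong condition on a pure
resolution. We then violate it in two ways: by importing multigraded resolutions,
and by deforming $E(d)$ tensored with a representation.

\subsection{A necessary condition}

\begin{proposition}\label{PropMult}
Let $F$ be a filtrable equivariant pure resolution of type $d$. Then its
multiplier is the character of a representation $U$. If $U$ is irreducible, $F$
is equivariantly isomorphic to $U\te E(d)$.
\end{proposition}

\begin{proof}
Since $F$ is pure, all the $d^i$ in the filtration of $W\te F$ equal $d$. So a
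direct sum of copies of $K=K(F)$ is an iterated extension of copies of $K(d)$. By
(K2) and Lemma \ref{LemStable}, $K$ is semistable and all its Jordan--H\"older
factors are isomorphic to $K(d)$.

The socle filtration of $K$ in the category (K2) is $G$-stable. For each layer
$K^j$ the space $U_j=\Hom(K(d),K^j)$ is a representation of $G$, and evaluation
$U_j\te K(d)\to K^j$ is an equivariant isomorphism. So the multiplier is the
character of $U=\bigoplus U_j$. If $U$ is irreducible there is only one layer.
Then $F$ and $U\te E(d)$ have isomorphic first differentials, and so they are
isomorphic.
\end{proof}

\subsection{From multigraded to equivariant resolutions}

For a partition $\la$ let
\[ Q_\la=\{a\in\NN^n \mid a_i\le\la_{i-1}-\la_i \text{ for } 2\le i\le n\}. \]
The next construction gives Pieri resolutions in the sense of \cite{SW} when $X$
is a quotient of $S$. The underlying idea, that Pieri maps commute like
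variables, also appears in \cite{OR} and \cite{SS}.

\begin{proposition}\label{PropTransfer}
Let $F$ be the minimal resolution of a $\ZZ^n$-graded artinian module $X$.
Suppose that the degrees of the generators of all the $F_i$ lie in $Q_\la$. Then
there is an equivariant minimal free resolution $F^\la$ with
\[ F^\la_i=\bigoplus_a\big(S(-|a|)\te S_{\la+a}\big)^{\beta_{i,a}}. \]
It resolves an artinian module $X^\la$, which as a representation is
$\bigoplus_a X_a\te S_{\la+a}$.
\end{proposition}

\begin{proof}
For $a\in Q_\la$ put $P_a=S(-|a|)\te S_{\la+a}$ and choose a nonzero equivariant
map $\iota_a:P_a\to P_0$. If $a\le b$ in $Q_\la$, then $\la+b\succ\la+a$. By
Lemma \ref{LemOlver} there is a unique equivariant map $\phi_{ab}:P_b\to P_a$
with $\iota_a\phi_{ab}=\iota_b$. Uniqueness gives
$\phi_{ab}\phi_{bc}=\phi_{ac}$. In $F$, replace each $S(-a)$ by $P_a$, and each
matrix entry $c\,x^{b-a}$ by $c\,\phi_{ab}$. The result is a minimal equivariant
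complex $F^\la$. We compute its homology on each isotypic component.

For $l,u\in\ZZ^n$ let $C(l,u)$ be the complex of vector spaces spanned by the
basis elements of $F$ whose degrees satisfy $l\le a\le u$, with the scalars $c$
as matrix entries. Then $C(0,u)$ is the part of $F$ of degree $u$. So its only
homology is $X_u$, in homological degree zero.

Fix a partition $\nu$. Put $u=\nu-\la$, $l_n=0$ and
$l_i=\max(0,\nu_{i+1}-\la_i)$ for $i<n$. For $a\in Q_\la$ the space
$\Hom_G(S_\nu,P_a)$ is one-dimensional if $l\le a\le u$, and zero otherwise. We
may assume that some $a\in Q_\la$ satisfies these inequalities. Then
$l\in Q_\la$, and by Lemma \ref{LemOlver} the maps $\phi_{la}$ identify all the
nonzero spaces with $\Hom_G(S_\nu,P_l)$. Therefore
\[ \Hom_G(S_\nu,F^\la)\cong C(l,u). \]
If $l=0$ the homology is $X_u$, as required.

Suppose $l\ne0$, and let $k$ be the largest index with $l_k>0$. Then $l_{k+1}=0$
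and $u_{k+1}>\la_k-\la_{k+1}$. So $u_{k+1}$ exceeds the corresponding coordinate
of every generator of $F$. If $u'_{k+1}=u_{k+1}$, the complex $C(0,u')$ does not
change when we increase $u'_{k+1}$. Since $X$ is artinian, it is exact. Now for
$l_j>0$ there is an exact sequence
\[ 0\to C(l',u')\to C(l',u)\to C(l,u)\to0, \]
where $l'$ is $l$ with $l_j$ replaced by $0$, and $u'$ is $u$ with $u_j$ replaced
by $l_j-1$. This leaves the coordinate $k+1$ untouched. By induction on the
number of nonzero coordinates of $l$, the complex $C(l,u)$ is exact.

The same argument gives $X_u=0$ for $u\notin Q_\la$, so every homogeneous part of
$X$ is accounted for.
\end{proof}

\begin{corollary}\label{CorNeg}
Let $F$ be a pure $\NN^n$-graded resolution of an artinian module. Suppose its
multiplier is not a Laurent polynomial with nonnegative integer coefficients.
Then $F^\la$ is not filtrable when all the differences $\la_i-\la_{i+1}$ are
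sufficiently large.
\end{corollary}

\begin{proof}
If $F^\la$ is filtrable, Proposition \ref{PropMult} gives integers $m_\mu\ge0$
with
\[ \sum_a\beta_{0,a}\,s_{\la+a}=\sum_\mu m_\mu\,s_\mu s_\al. \]
If $m_\mu>0$ then $s_{\mu+\al}$ occurs on the right. So $\mu=\la+a-\al$ for one
of the finitely many $a$ with $\beta_{0,a}\ne0$. When the differences of $\la$
are large, $\mu+\omega$ is then dominant for every weight $\omega$ of $S_\al$.
Weyl's character formula gives $s_\mu s_\al=\sum_\omega s_{\mu+\omega}$, where
the weights are counted with multiplicity. Comparing coefficients we get
$t^\la B_0=(\sum m_\mu t^\mu)\,s_\al$, contrary to the hypothesis.
\end{proof}

\begin{remark}
Let $n=2$ and let $e_1,e_2$ be relatively prime. Each extremal ray found in
\cite{BF} contains a module with $e_2$ generators, whose multiplier therefore has
$p(1,1)=1$. Such a $p$ has nonnegative integer coefficients only if it is a
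monomial. So every extremal ray other than the twists of the equivariant one
gives counterexamples to the conjecture.
\end{remark}

\subsection{Deforming}

In three or more variables we use the second part of Proposition \ref{PropMult}.
We need two multiplicities.

\begin{lemma}\label{LemCount}
Let $U$ be an irreducible representation of $GL(m)$. Suppose the entries of its
highest weight take $b$ distinct values, of which $c$ occur more than once.

a. If $m\ge4$, the representation of highest weight $(1,1,0,\ldots,0,-1,-1)$
occurs $\binom b2+c-b$ times in $\End U$.

b. If $m\ge3$, the representation of highest weight $(2,0,\ldots,0,-1,-1)$ occurs
$\binom b2-b+1$ times in $\End U$.
\end{lemma}

\begin{proof}
Let $T$ be the standard representation. In the representation ring the two
representations are
\[ \wedge^2T\te\wedge^2T^*-T\te T^*
\quad\text{and}\quad
\Sym^2T\te\wedge^2T^*-T\te T^*+1. \]
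For any representations $A,B$ we have
\[ \Hom_{GL(m)}(A\te B^*,\End U)=\Hom_{GL(m)}(A\te U,B\te U). \]
By Pieri's rules $T\te U$, $\wedge^2T\te U$ and $\Sym^2T\te U$ are multiplicity
free. The first has $b$ summands, the second has $\binom b2+c$, and the last two
have $\binom b2$ in common.
\end{proof}

\begin{proposition}\label{PropDeform}
Let $n\ge3$, and suppose that neither $e_2=\cdots=e_n=1$ nor
$e_1=\cdots=e_{n-1}=1$. Let $U=S_{(2,1,0,\ldots,0)}$. There is an equivariant
pure resolution of type $d$ which has the same multiplier as $U\te E(d)$ but is
not equivariantly isomorphic to it.
\end{proposition}

\begin{proof}
Write $M(d)=L_\gamma$ and $Y=U\te L_\gamma$. Consider the graded Lie algebra
\[ C^i=\Hom_G(\wedge^iV,\End_\CC Y). \]
The equivariant $S$-module structures on the representation $Y$ are the points of
the variety $Z=\{\theta\in C^1\mid[\theta,\theta]=0\}$. They are graded by the
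weights of the scalars. The given structure $\theta_0$ makes $C^\bullet$ into a
complex, with cohomology $H^i=\Ext^i_S(Y,Y)^G$. By Lemma \ref{LemExt},
\[ H^i=\bigoplus_\mu\Hom_G(S_{\mu[i]},\End U), \]
the sum being over the summands $L_\mu$ of $\End_\CC L_\gamma$ with
$\mu_{i+1}=i$.

If $\mu_3=2$, the first entry of $\mu[2]$ is at least $3$. All weights of
$\End U$ have entries at most $2$. So $H^2=0$.

Now apply Lemma \ref{LemCount}a to $L_\gamma$, with $m=n+1\ge4$. Since
$\gamma_i-\gamma_{i+1}=e_i-1$, the hypothesis says that $b\ge3$ or $b=c=2$. If
$b=3$ then $c\ge1$. So in all cases $\binom b2+c-b>0$, and
$\mu=(1,1,0,\ldots,0,-1,-1)$ occurs. Then $\mu[1]=(2,0,\ldots,0,-1,-1)$, which
occurs in $\End U$ by Lemma \ref{LemCount}b. So $H^1\ne0$.

Since $H^2=0$, the variety $Z$ is smooth at $\theta_0$, with tangent space the
$1$-cocycles \cite{NR}. The tangent space to the orbit of $\theta_0$ under the
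automorphism group of the representation $Y$ consists of the $1$-coboundaries.
Since $H^1\ne0$, there are points of $Z$ arbitrarily close to $\theta_0$ which
lie outside this orbit. Betti numbers are dimensions of Koszul homology, and so
are upper semicontinuous. Hence such a point, if close enough, is a module with a
pure resolution of type $d$. Its generators are the lowest piece $U\te S_\al$ of
$Y$.
\end{proof}

We can now put the two constructions together.

\begin{theorem}\label{ThmA}
Let $n\ge2$. If $e_2=\cdots=e_n=1$ or $e_1=\cdots=e_{n-1}=1$, every equivariant
pure resolution of type $d$ is of the form $U\te E(d)$. For all other $d$ there
is an equivariant pure resolution of type $d$ which is not filtrable.
\end{theorem}

\begin{proof}
Let $e_2=\cdots=e_n=1$ and $d_0=0$. A module $Y$ with a pure resolution of type
$d$ is generated in degree $0$, has no relations in degrees below $e_1$, and has
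its socle in degree $e_1-1$. So $Y=Y_0\te S/\mm^{e_1}$, and its resolution is
$Y_0\te E(d)$. The case $e_1=\cdots=e_{n-1}=1$ follows by dualising the
resolution and $E(d)$, whose last term then has rank one.

For the other types with $n\ge3$, combine Propositions \ref{PropMult} and
\ref{PropDeform}. Finally let $n=2$ and $e_1,e_2\ge2$. As in
\cite[Remark 3.2]{BS}, consider the ideals
\[ I=(x^{e_1},y^{e_1})^{e_2-1},\qquad J=(x^{e_2},y^{e_2})^{e_1}. \]
Every monomial of degree $e_1e_2$ lies in $I$, so $J\subseteq I$. The syzygies of
$I$ and the generators of $J$ both have degree $e_1e_2$. The mapping cone is
therefore a pure bigraded resolution of $I/J$ with differences $e_1,e_2$. Its
multiplier is
\[ p=s_{e_2-1,0}(t^{e_1},u^{e_1})\,/\,s_{e_2-1,0}(t,u). \]
This takes the value $1$ at $(1,1)$ and is not a monomial. So Corollary
\ref{CorNeg} applies.
\end{proof}

\section{Nonexistence of clean submodules}

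In this section $n=2$. Let $M=X^\la$, where $X=\CC[x,y]/(x^3,y^2)$ and
$\la=(2,0)$. By Proposition \ref{PropTransfer} its minimal resolution is
\begin{equation}\label{EqM}
S\te S_{2,0}\leftarrow
\big(S(-2)\te S_{2,2}\big)\oplus\big(S(-3)\te S_{5,0}\big)
\leftarrow S(-5)\te S_{5,2}.
\end{equation}
The module lives in degrees $0$ to $3$. The spaces $M_0=S_{2,0}$ and
$M_3=S_{4,1}$ have dimensions $3$ and $4$. The rest of the section is devoted to
the following statement.

\begin{proposition}\label{PropClean}
Let $N$ be a finite-dimensional vector space. Every clean submodule of $M\te N$
is of the form $M\te N'$ for a subspace $N'\subseteq N$.
\end{proposition}

It completes the proof of Theorem B.

\begin{theorem}\label{ThmB}
Let $F$ be the resolution \eqref{EqM}. No nonzero direct sum of copies of $F$ has
a filtration by subcomplexes whose quotients are pure free resolutions.
\end{theorem}

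\begin{proof}
Let $F'$ be the first nonzero step of such a filtration. Both $F'$ and the
quotient by $F'$ are minimal free resolutions. So $H_0(F')$ is a nonzero clean
submodule of some $M\te N$, and it has a pure resolution. By Proposition
\ref{PropClean} it is a sum of copies of $M$. But \eqref{EqM} is not pure.
\end{proof}

\begin{remark}
There is no obstruction at the level of characters. The Clebsch--Gordan rule
gives the following identity of equivariant Betti diagrams:
\[ s_{4,0}\cdot\beta(M)
=s_{2,2}\cdot\beta(M(0,2,5))+s_{5,0}\cdot\beta(M(0,3,5)). \]
\end{remark}

For a graded submodule $U\subseteq M\te N$ with $N\ne0$, put
\[ r(U)=\frac{\dim U_0}{3\dim N},\qquad r'(U)=\frac{\dim U_3}{4\dim N}. \]
The proof of Proposition \ref{PropClean} has three ingredients.

\begin{itemize}
\item The Betti numbers of a clean submodule and of its quotient bound $r'$ from
above in terms of $r$.
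\item Multiplication by cubic forms has a spectral gap. This bounds $r'$ from
below, provided $U_0$ is evenly spread over $N$.
\item A suitable subspace and a suitable quotient of $N$ have this evenness, and
the bounds for the two are incompatible.
\end{itemize}

The use of a spectral gap to make subspaces expand goes back to Lubotzky and
Zelmanov \cite{LZ}; see \cite{Re} for expansion in terms of quiver
representations. Here we need a bound that is uniform in $N$, and (K3) provides
it.

\begin{lemma}\label{LemSlope}
Let $Y$ be an artinian module whose Betti numbers $\beta_{i,j}$ vanish unless
$(i,j)$ is $(0,0)$, $(1,2)$, $(1,3)$ or $(2,5)$.

a.\ Every graded quotient $Y'$ of $Y$ satisfies $2\dim Y'_3\le3\dim Y'_0$.

b.\ Every graded submodule $Y'$ of $Y$ satisfies $2\dim Y'_0\le3\dim Y'_3$.
\end{lemma}

\begin{proof}
The module $Y$ is generated in degree $0$ and has its socle in degree $3$. Since
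$Y_4=0$ and $\beta_{1,4}=0$, the Koszul map $\wedge^2V\te Y_2\to V\te Y_3$ is
surjective. So is $\Sym^2V\te Y_0\to Y_2$. Both properties pass to quotients, and
they give $2\dim Y'_3\le\dim Y'_2\le3\dim Y'_0$.

Since $\beta_{1,1}=0$, the map $V\te Y_0\to Y_1$ is injective. Since the socle is
in degree $3$, so is $Y_1\to\Hom(\Sym^2V,Y_3)$. Both properties pass to
submodules, and they give $2\dim Y'_0\le\dim Y'_1\le3\dim Y'_3$.
\end{proof}

For operators on a Hermitian space, let $\tau$ be the trace divided by the
dimension of the space. Put $\|T\|^2=\tau(T^*T)$.

\begin{lemma}\label{LemGap}
There are Hermitian inner products on $M_0$ and $M_3$, and cubic forms acting by
$A_1,\ldots,A_4:M_0\to M_3$, such that $\Phi(T)=\sum_kA_kTA_k^*$ satisfies
\[ \Phi(1)=1,\qquad \tau(\Phi(T))=\tau(T),\qquad
\|\Phi(T)\|^2\le\tfrac8{25}\|T\|^2\ \text{ if }\tau(T)=0. \]
\end{lemma}

\begin{proof}
As representations of $SL(V)$, the space $M_0$ is the Lie algebra
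$\mathfrak{sl}_2$, while $\Sym^3V$ and $M_3$ are both the irreducible
representation $R$ of dimension four. Give $R$ an $SU(2)$-invariant inner
product. Choose the standard basis $J_1,J_2,J_3$ of $\mathfrak{sl}_2$. It acts on
$R$ by Hermitian operators with $[J_1,J_2]=iJ_3$ and cyclically. The eigenvalues
of $J_3$ are $\pm\frac12,\pm\frac32$, and $\tau(J_aJ_b)=\frac54\delta_{ab}$.
Moreover $\sum J_a^2=\frac{15}4$. Declare this basis of $M_0$ orthonormal.

Up to a scalar there is only one equivariant map $R\te\mathfrak{sl}_2\to R$. So
we may identify the multiplication $\Sym^3V\te M_0\to M_3$, which is nonzero,
with $v\te J\mapsto\sqrt{4/15}\,Jv$. Let the $A_k$ correspond to an orthonormal
basis of $R$. For the matrix units $E_{ab}$ of $\End M_0$ we get
\[ \Phi(E_{ab})=\tfrac4{15}J_aJ_b. \]
This gives the first two statements.

The traceless matrices are the orthogonal sum of the antisymmetric ones and the
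traceless symmetric ones. These are nonisomorphic irreducible representations of
$SU(2)$, and $\Phi$ is equivariant. So $\Phi^*\Phi$ is a scalar on each, and we
may compute it on one element. For $T=E_{12}-E_{21}$ we have
$\Phi(T)=\frac4{15}iJ_3$, so $\|T\|^2=\frac23$ and $\|\Phi(T)\|^2=\frac4{45}$.
For $T=1-3E_{33}$ we have $\Phi(T)=1-\frac45J_3^2$, with eigenvalues
$\pm\frac45$. So $\|T\|^2=2$ and $\|\Phi(T)\|^2=\frac{16}{25}$. The two ratios
are $\frac2{15}$ and $\frac8{25}$.
\end{proof}

For $U\subseteq M\te N$ we view the inclusion $U_0\to M_0\te N$ as a Kronecker
module, with $A=M_0$. Its slope is $3r(U)$.

\begin{lemma}\label{LemExpand}
Let $U\subseteq M\te N$ be a graded submodule with $U_0\ne0$, such that
$U_0\to M_0\te N$ is stable. Then $r=r(U)$ and $r'=r'(U)$ satisfy
\[ r(1-r')\le\tfrac8{25}\,r'(1-r). \]
\end{lemma}

\begin{proof}
Write the inclusion as $f=\sum_aJ_a\te f_a$ with $f_a:U_0\to N$, and choose inner
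products on $U_0$ and $N$ by (K3). Then $f$ is an isometry, so the orthogonal
projection of $M_0\te N$ onto $U_0$ is
\[ \Pi=ff^*=\sum_{a,b}E_{ab}\te f_af_b^*. \]
The operator $\sum f_af_a^*$ is a scalar, and taking traces shows that it is
$3r$. So $T=\Pi-r$ lies in the tensor product of the traceless endomorphisms of
$M_0$ with $\End N$. Put $\Psi=\Phi\te\mathrm{id}_{\End N}$. Lemma \ref{LemGap}
gives
\[ \|\Psi(T)\|^2\le\tfrac8{25}\|T\|^2=\tfrac8{25}\,r(1-r). \]

Let $\Pi'$ be the orthogonal projection of $M_3\te N$ onto $U_3$. Each
$A_k\te1$ maps $U_0$ into $U_3$, so $\Pi'\Psi(\Pi)=\Psi(\Pi)$. Since $\Psi$
preserves $1$ and $\tau$, we get
\[ \tau\big((\Pi'-r')\Psi(T)\big)=r-rr'. \]
Also $\|\Pi'-r'\|^2=r'(1-r')$. By the Cauchy--Schwarz inequality,
\[ r^2(1-r')^2\le\tfrac8{25}\,r(1-r)\,r'(1-r'). \]
If $r'=1$ there is nothing to prove. Otherwise divide by $r(1-r')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropClean}]
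We use induction on $\dim N$, the case $N=0$ being trivial. Let $U$ be clean and
let $Q=(M\te N)/U$. Lemma \ref{LemSlope} applies to both $U$ and $Q$, and $U$ is
generated in degree zero.

For a nonzero subspace $N^+$ of $N$ put $U^+=U\cap(M\te N^+)$. Choose $N^+$ with
$r(U^+)$ maximal, and of least dimension subject to this. For a nonzero quotient
$N^-$ of $N$ let $U^-$ be the image of $U$ in $M\te N^-$. Choose $N^-$ with
$r(U^-)$ minimal, and of least dimension subject to this. Then
\begin{equation}\label{EqOrder}
r(U^-)\le r(U)\le r(U^+).
\end{equation}

Suppose $r(U^+)=1$. Then $U$ contains $M\te N^+$. If $\tilde N$ is a complement
of $N^+$, then $U$ is the direct sum of $M\te N^+$ and a clean submodule of
$M\te\tilde N$, and we conclude by induction. Suppose $r(U^-)=0$. Then $U$ is a
clean submodule of $M\te\ker(N\to N^-)$, and again we conclude by induction. So
assume that $r(U^-)>0$ and $r(U^+)<1$.

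Every proper nonzero subspace of $N^+$ gives a strictly smaller value of $r$. So
$U^+_0\to M_0\te N^+$ is stable. Every proper nonzero quotient of $N^-$ gives a
strictly larger value of $r$. By additivity of dimensions, $U^-_0\to M_0\te N^-$
is stable too. Thus Lemma \ref{LemExpand} applies to both.

Let $r,r'$ first refer to $U^+$. The module $(M\te N^+)/U^+$ is a submodule of
$Q$. So Lemma \ref{LemSlope}b gives $1-r\le2(1-r')$. Hence
\[ \tfrac12r(1-r)\le r(1-r')\le\tfrac8{25}(1-r), \]
and so $r(U^+)\le\frac{16}{25}$.

Now let $r,r'$ refer to $U^-$, which is a quotient of $U$. Lemma \ref{LemSlope}a
gives $r'\le\frac98r$. Hence
\[ r(1-\tfrac98r)\le r(1-r')\le\tfrac9{25}r(1-r), \]
and so $r(U^-)\ge\frac{128}{153}$. Since $\frac{128}{153}>\frac{16}{25}$, this
contradicts \eqref{EqOrder}.
\end{proof}

\section{Filtrations in three or more variables}

For $n\ge3$ we have disproved the conjecture as it was stated, but we have not
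proved the analogue of Theorem B. Also, the modules of Proposition
\ref{PropDeform} are not explicit, and their multipliers are characters. This
leaves two questions.

\begin{itemize}
\item Is there, for every $n\ge3$, an equivariant artinian module $M$ such that
no power of $M$ has a nonzero clean submodule with a pure resolution?
\item For which types $d$ is there an equivariant pure resolution whose
multiplier is not a character?
\end{itemize}

For the second question, the diagram of type $(e_1,e_2,e_3)=(1,2,1)$ which Boij
and Fl{\o}ystad realise by a computer calculation in \cite[Section 4]{BF} has a
multiplier with a negative coefficient. So it gives an example by the proof of
Corollary \ref{CorNeg}. The following example is explicit and works in any number
of variables.

\begin{claim}
Let $n\ge2$, let $F$ be the Koszul complex on $x_1^2,\ldots,x_n^2$, and let
$\la=(2n-2,\ldots,4,2,0)$. Then $F^\la$ is an equivariant pure resolution of type
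$(0,2,\ldots,2n)$ which is not filtrable.
\end{claim}

\begin{proof}
The degrees of the generators of $F$ have all coordinates at most $2$, so
Proposition \ref{PropTransfer} applies. Here $\al=(n-1,\ldots,1,0)$. By Weyl's
dimension formula, $S_\la$ has dimension $3^{\binom n2}$ and $S_\al$ has
dimension $2^{\binom n2}$. The multiplier $s_\la/s_\al$ therefore does not take
an integer value at $(1,\ldots,1)$. So it is not a character, and Proposition
\ref{PropMult} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M.~Boij, G.~Fl{\o}ystad, \emph{The cone of Betti diagrams of
bigraded artinian modules of codimension two}, in: Combinatorial aspects of
commutative algebra and algebraic geometry, Abel Symposia 6, Springer, 2011.

\bibitem{BS} M.~Boij, J.~S\"oderberg, \emph{Graded Betti numbers of
Cohen--Macaulay modules and the multiplicity conjecture}, J. London Math. Soc.
\textbf{78} (2008).

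\bibitem{EES} D.~Eisenbud, D.~Erman, F.-O.~Schreyer, \emph{Filtering free
resolutions}, Compositio Math. \textbf{149} (2013), 754--772.

\bibitem{EFW} D.~Eisenbud, G.~Fl{\o}ystad, J.~Weyman, \emph{The existence of
equivariant pure free resolutions}, Ann. Inst. Fourier \textbf{61} (2011),
905--926; arXiv:0709.1529.

\bibitem{ES} D.~Eisenbud, F.-O.~Schreyer, \emph{Betti numbers of graded modules
and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009),
859--888.

\bibitem{ErS} D.~Erman, S.~Sam, \emph{Questions about Boij--S\"oderberg theory},
arXiv:1606.01867.

\bibitem{Fl} G.~Fl{\o}ystad, \emph{The linear space of Betti diagrams of
multigraded artinian modules}, arXiv:1001.3235.

\bibitem{Ki} A.~King, \emph{Moduli of representations of finite-dimensional
algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized
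Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{LZ} A.~Lubotzky, E.~Zelmanov, \emph{Dimension expanders}, J. Algebra
\textbf{319} (2008), 730--738.

\bibitem{NR} A.~Nijenhuis, R.~Richardson, \emph{Cohomology and deformations in
graded Lie algebras}, Bull. Amer. Math. Soc. \textbf{72} (1966), 1--29.

\bibitem{Ol} P.~Olver, \emph{Differential hyperforms I}, University of Minnesota
Mathematics Report 82-101, 1982.

\bibitem{OR} G.~Ottaviani, E.~Rubei, \emph{Quivers and the cohomology of
homogeneous vector bundles}, Duke Math. J. \textbf{132} (2006), 459--508.

\bibitem{Re} M.~Reineke, \emph{Dimension expanders via quiver representations},
arXiv:2202.07334.

\bibitem{SS} S.~Sam, A.~Snowden, \emph{GL-equivariant modules over polynomial
rings in infinitely many variables}, Trans. Amer. Math. Soc. \textbf{368} (2016),
1097--1158.

\bibitem{SW} S.~Sam, J.~Weyman, \emph{Pieri resolutions for classical groups},
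J. Algebra \textbf{329} (2011), 222--259; arXiv:0907.4505v5.

\end{thebibliography}
\end{document}
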